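# The metatheorems for LTL model checking fail for rational transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** To and Libkin showed that liveness properties of word- and tree-automatic systems can be checked with polynomial overhead once a synchronized transducer for the reachability relation is available. They asked whether this remains true for rational transducers. We answer the question negatively, using systems whose transition relation is its own transitive closure. For top-down tree transducers, recurrent reachability is $\Sigma^1_1$-complete and LTL model checking is $\Pi^1_1$-complete, exactly as if nothing were known about reachability. For ordinary word transducers, both problems are Tower-hard, and automata for recurrent reachability sets can require non-elementary size. One counter with one reversal makes the word case undecidable. On the positive side, the metatheorems hold on words with elementary overhead when every state reaches only finitely many states.

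## 1 Introduction

Many methods for verifying infinite-state systems compute a finite description of the reachability relation. Such a description settles safety properties. It also determines liveness properties: a set $X$ can be visited infinitely often exactly when the reachability relation has an infinite chain inside $X$. Whether this observation gives an algorithm depends on how the relation is described.

For synchronized transducers it gives a very good one. To and Libkin [16, 17] proved that recurrent reachability sets are then computable in polynomial time. From this they derived metatheorems for LTL and its fragments, covering pushdown systems, ground tree rewrite systems, PA processes and several other models.

Synchronization is, however, a real restriction. Deleting one letter of a word is a synchronized relation, but its transitive closure needs a transducer whose heads move independently, that is, a *rational* transducer. Several classes of word and term rewriting systems are known to have rational reachability relations [5, 13]. Whether the metatheorems extend to rational transducers was left open in [17].

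The usual lower-bound techniques do not address this question. They let a transducer perform one step of a machine. A transducer for a transitive relation must also accept the result of arbitrarily many steps, which it cannot verify.

*Contributions* We construct transitive relations that nevertheless carry out computations. A state is a purported computation, and states are ordered by the location of their first error. A finite automaton cannot find this location in a single state, but a transducer can compare the locations in two states. We obtain the following results.

- For strict partial orders given by top-down tree transducers, the existence of an infinite chain is $\Sigma^1_1$-complete (Theorems 2 and 10).
- For word transducers with a single counter that reverses once, it is undecidable (Theorem 5).
- For transitive relations given by ordinary word transducers, it is Tower-hard. Automata for the set of states that start an infinite chain can have non-elementary size (Theorem 6).

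The tree and Tower bounds hold under all the semantic conditions that [17] imposes on automatic systems, and for a fixed formula. The Tower bound for recurrent reachability even holds for word-automatic systems, with only the reachability relation allowed to be rational.

We also prove a positive result for systems with finite reachability sets (Theorem 12). We do not settle whether the problem is decidable for arbitrary transitive rational relations on words.

*Organization* Section 2 fixes notation. Section 3 contains the lower bounds for transitive relations, and Section 4 applies them to model checking. Section 5 proves the positive result.

*Related Work* The closest work is [16, 17] and its refinement by Bergsträßer, Ganardi, Lin and Zetzsche [3]. For transitive synchronized relations, recurrent reachability is NL-complete on words and P-complete on trees. Bergsträßer and Ganardi [2] raise the related infinite clique problem for rational relations. Dang and Ibarra [6] decide the existence of infinite chains for transitive mixed linear relations.

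Two known lower bounds look similar to ours but concern other problems. Esparza and Krasotin [9] show that deciding whether *every* run visits a regular set is $\Pi^1_1$-complete, even given a synchronized reachability relation. That property is not determined by the reachability relation, whereas ours is. Lazić, Ouaknine and Worrell [12] prove Ackermann-completeness of termination for a class of rational relations that need not be transitive.

We borrow two ideas. Checking a computation against a ruler supplied by a smaller computation is Stockmeyer's yardstick method [15]. Judging two claimed computations at their first disagreement is familiar from refereed games [10].

## 2 Preliminaries

**Transition systems** All our lower bounds use systems $\mathcal S=\langle S,\to\rangle$ with a single action $a$. For $X\subseteq S$, the *recurrent reachability set* $\mathrm{Reach}^\infty(\mathcal S,X)$ consists of the states that start a path visiting $X$ infinitely often.

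As in [17], a state satisfies an LTL formula if the action sequence of every infinite path from it does. Thus $x$ satisfies $\neg a$ iff $x$ starts no infinite path, that is, iff $x\notin\mathrm{Reach}^\infty(\mathcal S,S)$. The formula $\neg a$ belongs to both fragments $\mathrm{LTL}_{\rm det}$ and $\mathrm{LTL}(\mathbf F_s,\mathbf G_s)$ studied in [17].

**Transducers** A *word transducer* is a finite automaton whose transitions read an input word and write an output word. The relations so recognized are called *rational*. We use the following standard facts [4, 7]. Rational relations are closed under union, concatenation, star, inverse, mirror image, composition, and restriction to regular sets, each in polynomial time. Images and preimages of regular sets are effectively regular. Inequality of words is rational.

A *tree transducer* is a nondeterministic top-down transducer with $\varepsilon$-rules and regular look-ahead (cf. [8]). Its rules have the form $q(\sigma(z_1,\dots,z_k))\to t$ or $q(z_1)\to t$. Here $t$ is an output tree, some of whose leaves may be calls $p(z_i)$, and a variable may occur in several calls. A rule may be guarded by a regular condition on the current input subtree. On words, viewed as unary trees, these transducers define the rational relations.

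**Presentations and semantic conditions** A *rational presentation* consists of a word or tree automaton for $S$ and a transducer for each action, whose relation is restricted to $S$. It is *automatic* if the relations are given by synchronized transducers, which read both arguments in lockstep.

For a finite system $\mathcal F$, the product $\mathcal F\cdot\mathcal S$ has states $qx$. It has a transition $qx\to_a q'y$ whenever $q\to_a q'$ and $x\to_a y$. The conditions of [17] on a class $\mathcal C$ of presentations are as follows.

> **(C1)** An algorithm $A_{\mathcal C}$ computes a transducer for $\to^+$ from each presentation in $\mathcal C$.
>
> **(C2)** $\mathcal C$ is closed under products with finite systems.

Their variant **(C1')** asks for the transitive closure for every subset of the actions, so for one action it coincides with **(C1)**. Their variant **(C2')** is weaker than **(C2)**.

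Suppose all transducers are synchronized. Then **(C1)** allows an automaton for $\mathrm{Reach}^\infty(\mathcal S,X)$ to be computed, for regular $X$, in time polynomial in the input and the running time of $A_{\mathcal C}$. Adding **(C2)** gives LTL model checking with overhead polynomial in the system and exponential in the formula [17, Theorems 1 and 2].

**Complexity** Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$. The class Tower consists of the problems decidable in time $\mathrm{tow}(p(n))$ for some elementary function $p$. Hardness is under elementary reductions, and Tower-hard problems have no elementary algorithm [14].

## 3 Lower bounds for transitive relations

### 3.1 Ranking by the first error

Fix a set of positive integers, called *positions*. Each position is declared *left* or *right*, and has at most one *correct* word. A *table* $x$ assigns words $x_k$ to positions. It has an *error* at $k$ if $x_k$ is missing or is not the correct word. Let $e(x)$ be the least such $k$, or $\infty$ if there is none. Define

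$$
\mathrm{rk}(x)=\begin{cases}-1/e(x)&\text{if } e(x)\text{ is a left position},\\ +1/e(x)&\text{if } e(x)\text{ is a right position},\\ 0&\text{if } e(x)=\infty .\end{cases}
$$

Two tables $x,y$ have two *crossovers*. The first, $u$, agrees with $x$ at left positions and with $y$ at right positions. The second, $v$, agrees with $y$ at left positions and with $x$ at right positions.

**Lemma 1.** *We have $\mathrm{rk}(x)<\mathrm{rk}(y)$ iff $e(u)<e(v)$.*

*Proof.* Let $k=\min(e(x),e(y))=\min(e(u),e(v))$. If $k=\infty$, both statements are false. Otherwise, note that a table whose first error comes after $k$ has rank strictly between $-1/k$ and $1/k$. So if $k$ is left, both statements say that $e(x)=k<e(y)$. If $k$ is right, both say that $e(y)=k<e(x)$. ∎

The first statement in Lemma 1 is plainly transitive. The second has a certificate: exhibit an error in $u$, and check that up to that place each entry of $v$ follows from an earlier entry of $u$. The exhibited error need not be the first one. We shall arrange that each comparison involves one entry of $x$ and one entry of $y$, and that no entry is used twice.

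### 3.2 A lower bound for tree transducers

A computation of a nondeterministic two-counter machine is *recurring* if it starts in the initial configuration and visits the initial location infinitely often. Deciding whether a machine has a recurring computation is $\Sigma^1_1$-hard [1].

**Theorem 2.** *From a nondeterministic two-counter machine $M$ one can compute a rational tree presentation of a strict partial order $\to$, and a state $\iota$, such that $\iota$ starts an infinite path iff $M$ has a recurring computation.*

Let $\Delta$ be the set of instructions of $M$. Each has a source location, a target location and one counter operation. Let $\Delta_0$ consist of the instructions whose source is the initial location. Write configurations as words with the counters in unary. Then each $c\in\Delta$ acts as a rational partial function $f_c$. For $w=c_0\cdots c_m$, let $h_k(w)$ be the configuration reached by executing $c_0,\dots,c_k$, if this is possible.

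A *comb* with *spine* $w=c_0\cdots c_m$ is a tree

$$c_0(x_0,\;c_1(x_1,\;\dots c_m(x_m,\mathrm{nil})\dots)),$$

whose *entries* $x_k$ are words written as unary trees. The states of our system are a single leaf $\iota$ and all combs satisfying

$$m\ge2,\qquad c_m\in\Delta_0,\qquad x_0=h_0(w),\qquad x_1=h_1(w),\qquad x_m=\varepsilon .$$

This set is regular, because $h_0(w)$ and $h_1(w)$ take finitely many values.

View such a comb as a table with positions $k\geq2$, where even positions are left and odd positions are right. The correct word at $k$ is $h_k(w)$, when this is defined. Configurations are nonempty, so $e(x)\le m$.

Put $\iota\to y$ for every state $y\ne\iota$. For combs $x,y$ with spines $w,w'$, put

$$x\to y\iff w\text{ is a proper prefix of }w'\text{ and }\mathrm{rk}(x)<\mathrm{rk}(y).$$

This is a strict partial order. We have to show that a transducer recognizes it. We extend the crossovers to the indices $0$ and $1$ by the same parity rule.

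**Lemma 3.** *Let $x,y$ be states whose spines are $w=c_0\cdots c_m$ and an extension $w'$ of $w$. Then $\mathrm{rk}(x)<\mathrm{rk}(y)$ iff there is a $k$ with $2\le k\le m$ such that*

1. *$v_j=f_{c_j}(f_{c_{j-1}}(u_{j-2}))$ for all $j$ with $2\le j\le k$, and*
2. *$f_{c_k}(u_{k-1})$ is undefined or different from $u_k$.*

*Proof.* Since $e(x)\le m$, the rank of $x$ is unchanged if correctness is judged by $w'$. So Lemma 1 applies.

If $e(u)<e(v)$, take $k=e(u)$, which is at most $e(x)\le m$. Then $u$ is correct before $k$ and wrong at $k$, while $v$ is correct up to and including $k$. Both conditions follow.

Conversely, condition 2 shows that $u_{k-1}$ and $u_k$ are not both correct, so $e(u)\le k$. For $2\le j\le e(u)$ the entry $u_{j-2}$ is correct, and hence so is $v_j$ by condition 1. Thus $e(v)>e(u)$. ∎

Consider an input comb and an output comb whose spine extends that of the input. A *wiring of width $d$* assigns a regular language to each entry of both combs. It also links some input entries to output entries, and labels each link with a rational relation. Each entry is in at most one link, and linked indices differ by at most $d$. The pair of combs *satisfies* the wiring if all entries belong to their languages and all linked pairs belong to their relations.

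When the languages and relations come from a fixed finite list, a wiring can be written as an annotation of the output spine, which also marks the end of the input spine. Call a relation *local* if it consists of the pairs that satisfy some wiring from a given regular set of annotated spines.

**Lemma 4.** *Local relations are effectively closed under composition, and are effectively recognized by tree transducers.*

*Proof.* To compose two local relations, guess both annotations and eliminate each entry of the middle comb, taking its regular constraints into account.

- If it is linked on both sides, compose the two links.
- If it is linked on one side, it becomes a regular constraint on its partner.
- If it is unlinked, its constraints must be satisfiable.

The widths add. Each letter of the new annotation depends on a bounded window of the old ones, so the new set of annotated spines is regular.

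A transducer for a local relation guesses the annotated spine letter by letter, checks it with a finite automaton, and outputs the spine. When it outputs node $j$, its head is at input spine node $\max(0,j-d)$, or at nil if the input spine is exhausted. It keeps the last $d+1$ annotated letters in its state.

An unlinked output entry is generated by $\varepsilon$-rules. Suppose output entry $j$ is linked to input entry $i$. Then node $i$ is at most $2d$ steps below the head. A separate call walks down to that entry and applies the relation on the link, restricted to the language of the output entry.

On leaving an input node, the head checks its label, and a guard checks the language of its entry. Before writing the final nil, the head checks the remaining input nodes in the same way. It also verifies that the input ends at the marked place. ∎

*Proof of Theorem 2.* The conditions of Lemma 3 form a wiring of width 2. Indeed, $v_j$ and $u_{j-2}$ lie in different combs because their indices have equal parity. The entries $u_{k-1}$ and $u_k$ lie in different combs because their indices have opposite parity. No entry is used twice. As $w$, $w'$ and $k$ vary, these wirings form a regular set. So $\to$ is local on combs, and Lemma 4 gives a transducer. The transitions from $\iota$ are added by $\varepsilon$-rules.

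Suppose $\iota\to x^1\to x^2\to\cdots$. Only finitely many rank values exceed a given positive one, so all the ranks are negative and $e(x^i)$ tends to infinity. The spines converge to an infinite word with infinitely many letters in $\Delta_0$. Along this word, $h_k$ is defined whenever $k<e(x^i)$ for some $i$, hence for all $k$. This is a recurring computation.

Conversely, take the instruction sequence of a recurring computation. Choose strictly increasing prefixes $w_1,w_2,\dots$ that end in $\Delta_0$ and satisfy $|w_i|>2i$. Let $x^i$ have spine $w_i$, correct entries before position $2i$, and empty entries from there on. Then $\mathrm{rk}(x^i)=-1/(2i)$, so $\iota\to x^1\to x^2\to\cdots$. ∎

The transducer for $\to$ reads each entry at most once, and only the spine is visited by several calls. It needs no look-ahead, since the only regular constraints on input entries are those that define the states.

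### 3.3 A lower bound for word transducers with a counter

On words, the two families of links in Lemma 3 would cross each other. We separate them by folding the table.

**Theorem 5.** *Consider strict partial orders recognized by word transducers with one counter, which is first incremented and then decremented to zero. The existence of an infinite path from a given state is $\Pi^0_1$-hard.*

*Proof.* Take a deterministic two-counter machine that makes at least one step. Let $f$ be its step function and $h_0,h_1,\dots$ its computation. Using $;$ and $\diamond$ as separators, let the states be the words

$$x_0;x_2;\cdots;x_{2p};\;\diamond\;x_{2q+1};\cdots;x_3;x_1;$$

with $p,q\ge1$, $x_0=h_0$, $x_1=h_1$ and $x_{2p}=x_{2q+1}=\varepsilon$. Define ranks as in Section 3.2, and put $x\to y$ iff $\mathrm{rk}(x)<\mathrm{rk}(y)$. The state with $p=q=1$ has rank $-1/2$. If the machine halts, there are finitely many ranks. Otherwise all ranks $-1/(2i)$ occur. So this state starts an infinite path iff the machine does not halt.

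The proof of Lemma 3 characterizes $\to$ by conditions 1 and 2, with $f$ in place of every $f_c$. The bound $k\le m$ is replaced by the requirement that the entries mentioned exist. They do exist when $k=e(u)<e(v)$, because each half ends with an empty entry.

The transducer checks condition 1 for even $j$ in increasing order, then condition 2, then condition 1 for odd $j$ in decreasing order. This is the order in which the relevant entries occur in both words. Unused input entries are skipped, and unused output entries are guessed. The counter goes up in the first phase and down in the last. It verifies that the two indices in condition 2 are consecutive. ∎

### 3.4 A lower bound for word transducers

The counter served only to align the two halves. Finite control can align them at a bounded number of places. We therefore divide the table into $n$ stages, and make each stage exponentially longer than the previous one.

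A *bounded machine* is a deterministic Turing machine with the following property. For every $\ell$, when started on the left end of $\vdash\square^{\ell}\dashv$, it stays within this segment and halts after at least one step, either accepting or rejecting.

**Theorem 6.** *There are numbers $s_n\geq\mathrm{tow}(n)+4$ with the following property. Given $n\ge1$ in unary and a bounded machine $M$, one can compute in polynomial time a rational word presentation of a system $\mathcal S=\langle S,\to\rangle$, and a state $\iota$, such that:*

1. *$\to$ is transitive;*
2. *$\iota$ starts an infinite path iff $M$ accepts on $s_n-4$ blanks;*
3. *if $M$ accepts on $s_n-4$ blanks, every nondeterministic automaton for $\mathrm{Reach}^\infty(\mathcal S,S)$ has at least $s_n$ states.*

*In particular, the existence of an infinite path from a given state is Tower-hard for transitive rational relations.*

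**The correct words** Let $M_n=M$. For $r<n$, let $M_r$ be a fixed bounded machine that counts in binary and takes at least $2^\ell$ steps on $\ell$ blanks. The alphabet $\Gamma_r$ consists of the tape symbols of $M_r$, its state–symbol pairs, and a separator $\#$. We take disjoint copies for different $r$. A *halting letter* is a pair containing a halting state. The *seed* of length $s$ is

$$\#\,(q_0,\vdash)\,\square^{s-4}\dashv\,\# .$$

Put $s_1=17$. Given $s_r$, write the computation of $M_r$ on $s_r-4$ blanks as $\#C_0\#C_1\#\cdots$. Let $\eta_r$ be this word cut just after its first halting letter, and put $s_{r+1}=|\eta_r|$ if $r<n$. Then $s_{r+1}\ge(s_r-1)2^{s_r-4}\ge2^{s_r}$, which gives the claimed bound on $s_n$.

The word $\eta_r$ begins with the seed of length $s_r$. A cell is determined by its neighbourhood in the previous configuration. Hence there is a function $g_r:\Gamma_r^3\to\Gamma_r$ such that, indexing letters from $0$,

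$$\eta_r[p+s_r]=g_r(\eta_r[p],\eta_r[p+1],\eta_r[p+2])\qquad\text{whenever }p+s_r<|\eta_r|. \tag{1}$$

We now define a sequence $h_0,h_1,\dots,h_{m_n}$. It starts with $h_0=\circ$ and $h_1=\circ^{16}\bullet$, over two fresh letters. Stages $1,\dots,n$ follow. *Stage $r$* lists the prefixes of $\eta_r$ of lengths $s_r,s_r+1,\dots,|\eta_r|$, each with its last $s_r$ letters underlined. Let $m_r$ be the index of the last word of stage $r$, and put $m_0=1$.

Let $E_0$ be the set of words ending in $\bullet$. For $r\geq1$, let $E_r$ be the set of words ending in an underlined halting letter of $\Gamma_r$. Then:

- $h_i\in E_r$ iff $i=m_r$;
- $h_{m_{r-1}}$ has length $s_r$;
- $h_{m_r}$ has exactly $s_r$ underlined letters.

A transducer of polynomial size maps each $h_i$ with $i<m_n$ to $h_{i+1}$ and to nothing else. Inside a stage, it removes the first underline and appends the underlined value of $g_r$ on the first three underlined letters. It replaces a word of $E_{r-1}$ by the underlined seed over $\Gamma_r$ of the same length. It maps $h_0$ directly to $h_1$. Composing this transducer with itself gives a rational relation $F$ with $F(h_i)=\{h_{i+2}\}$ for $i+2\le m_n$.

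The next lemma says that a ruler of length $s_r$ suffices to detect errors in stage $r$.

**Lemma 7.** *For each $r$ with $1\le r\le n$, one can compute in polynomial time a rational relation $I_r$ such that, for $m_{r-1}<i\le m_r$ and every word $t$ not containing the separator $;$,*

$$(\,h_{i-1};t;\;,\;1^{s_r}\,)\in I_r\iff t\ne h_i .$$

*Proof.* Write $s=s_r$. If $h_{i-1}\in E_{r-1}$, the transducer checks that $t$ is not a fully underlined seed over $\Gamma_r$, or that $|t|\ne s$.

Otherwise $h_{i-1}$ belongs to stage $r$. Let $\pi$ be the sequence of underlined letters of $h_{i-1}$ followed by those of $t$. We claim that $t=h_i$ iff all of the following hold, where underlining is ignored when letters are compared.

- (a) The word $t$ consists of plain letters of $\Gamma_r$ followed by underlined ones. It begins with a seed and has no halting letter before its last place.
- (b) That seed has length $s$, and exactly $s$ letters of $t$ are underlined.
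- (c) $t[p+s]=g_r(t[p],t[p+1],t[p+2])$ whenever $p+s<|t|$.
- (d) $\pi[p+s-1]=\pi[p]$ for $1\le p<s$, and the last letter of $t$ is $g_r(\pi[0],\pi[1],\pi[2])$.

Clearly $h_i$ satisfies these conditions. Conversely, (a)–(c) and (1) imply that $t$ is a word of stage $r$. By (d), it has the same last $s$ letters as $h_i$. By (1), the last $s$ letters of a prefix of $\eta_r$ determine its continuation up to the first halting letter. They therefore determine the length of the prefix, and $t=h_i$.

The transducer guesses a condition and verifies that it fails. Condition (a) and the second part of (d) are regular. A failure of (b) is a length comparison with $1^s$. For a failure of (c), the transducer guesses $p$, remembers three letters, and uses $1^s$ to count to the place $p+s$. For the first part of (d), it picks an underlined letter of $h_{i-1}$ other than the first, and counts $s-1$ further underlined letters. ∎

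**The states** Let $\Theta$ be the alphabet of the words above, including all plain and underlined letters. A *list* is a sequence $a=(a_0,\dots,a_p)$ of words over $\Theta$ with $a_0=h_0$, $a_1=h_1$ and $a_p=\varepsilon$. Its encoding is $\langle a\rangle=a_0;a_1;\cdots;a_p;$. A state is a pair $(a,b)$ of lists, encoded as $\langle a\rangle\diamond\langle b\rangle^{\rm rev}$. The set $S$ of states is regular.

For $2\le i\le m_n$ we have a left position $(\mathsf L,i)$ holding $a_i$, and a right position $(\mathsf R,i)$ holding $b_i$. The correct word at both is $h_i$. Let $\mathsf L_r$ and $\mathsf R_r$ be the sets of left and right positions with $m_{r-1}<i\le m_r$. Number the positions in the order

$$\mathsf L_1,\ \mathsf R_1,\ \mathsf L_2,\ \mathsf R_2,\ \dots,\ \mathsf L_n,\ \mathsf R_n,$$

with $i$ increasing inside each set. Every state now has a rank in the sense of Section 3.1.

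**The transitions** Say that an index $i$ *closes stage $r$* in a list $a$ if it is the least index with $a_i\in E_r$. Say that $i$ *lies in stage $r$* if some entry before $a_i$ is in $E_{r-1}$ and no entry before $a_i$ is in $E_r$. Since $h_k\in E_r$ iff $k=m_r$, we have:

> (†) Suppose $a_k=h_k$ for all $k\le\min(i,m_r)$. If $i$ closes stage $r$, then $i=m_r$. If $i$ lies in stage $r$, then $m_{r-1}<i\le m_r$.

Let $x=(a,b)$ and $y=(a',b')$ be states. Their crossovers are $u=(a,b')$ and $v=(a',b)$. Put $x\to y$ iff there are $i,j\ge1$ such that $a_i,a'_i,b_j,b'_j$ exist,

$$(a_{k-2},a'_k)\in F\ \text{ for }2\le k\le i,\qquad (b'_{k-2},b_k)\in F\ \text{ for }2\le k\le j, \tag{2}$$

and one of the following tests succeeds, where $1\le r\le n$.

- **Left test $r$.** The index $i$ lies in stage $r$ in $a$, the index $j$ closes stage $r-1$ in $b'$, and $(a_{i-1};a_i;\,,\,1^{|b'_j|})\in I_r$.
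- **Right test $r$.** The index $j$ lies in stage $r$ in $b'$, the index $i$ closes stage $r$ in $a$, and $(b'_{j-1};b'_j;\,,\,1^{\ell})\in I_r$. Here $\ell$ is the number of underlined letters of $a_i$.
- **Final test.** The indices $i$ and $j$ close stage $n$ in $a$ and $b'$ respectively, and the last letter of $a_i$ contains an accepting state.

Below, "$M$ accepts" refers to its run on $s_n-4$ blanks.

**Lemma 8.** *We have $x\to y$ iff either $\mathrm{rk}(x)<\mathrm{rk}(y)$, or $\mathrm{rk}(x)=\mathrm{rk}(y)=0$ and $M$ accepts.*

*Proof.* Suppose $\mathrm{rk}(x)<\mathrm{rk}(y)$, so that $e(u)<e(v)$. The entry of $u$ at $e(u)$ exists, since its predecessor in the list is correct and hence not last.

- If $e(u)$ is the position $(\mathsf L,i)\in\mathsf L_r$, take $j=m_{r-1}$.
- If $e(u)$ is the position $(\mathsf R,j)\in\mathsf R_r$, take $i=m_r$.

In both cases all entries in (2) are correct, so (2) holds. The ruler has length $s_r$, so left or right test $r$, respectively, succeeds by Lemma 7. If instead both ranks are $0$ and $M$ accepts, the final test succeeds with $i=j=m_n$.

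Conversely, let $i,j$ witness $x\to y$. Call the positions $(\mathsf L,k)$ with $k\le i$ and $(\mathsf R,k)$ with $k\le j$ *covered*. Let $\rho$ be the first uncovered position, or $\infty$ if there is none. If finite, $\rho$ is $(\mathsf L,i+1)$ or $(\mathsf R,j+1)$.

We first show that left test $r$ implies $e(u)<\rho$. Assume instead that $u$ is correct at all positions before $\rho$. Let $Z$ be the initial segment of positions that ends with $\mathsf L_r$. There are three cases.

- If $\rho\notin Z$, then $u$ is correct on $Z$. By (†), $j=m_{r-1}$ and $m_{r-1}<i\le m_r$. So $I_r$ accepts two consecutive correct words with the ruler $1^{s_r}$, contradicting Lemma 7.
- If $\rho=(\mathsf R,j+1)\in Z$, then $j<m_{r-1}$ and $b'$ is correct up to $j$. This contradicts (†).
- If $\rho=(\mathsf L,i+1)\in Z$, then $a$ is correct up to $i$, so $i>m_{r-1}$ by (†). Hence $\rho\in\mathsf L_r$, and $b'$ is correct up to $m_{r-1}$. Now (†) gives $j=m_{r-1}$, and again Lemma 7 is contradicted.

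Right test $r$ also implies $e(u)<\rho$. Make the same assumption, and let $Z$ end with $\mathsf R_r$. The case $\rho=(\mathsf L,i+1)\in Z$ contradicts (†). If $\rho=(\mathsf R,j+1)\in Z$, then (†) gives $j>m_{r-1}$, so $\rho\in\mathsf R_r$ and $a$ is correct up to $m_r$. In this case, and also when $\rho\notin Z$, we obtain $i=m_r$ and $m_{r-1}<j\le m_r$, with all tested entries correct. This contradicts Lemma 7.

For the final test, suppose $\rho$ is finite and $u$ is correct before it. Then one of $a,b'$ is correct up to an index below $m_n$ that closes stage $n$, contrary to (†). So either $e(u)<\rho$, or $e(u)=\rho=\infty$.

In all cases, every position up to and including $e(u)$ is covered. By (2), the entry of $v$ at such a position is an $F$-image of the entry of $u$ two indices earlier on the same side. That entry of $u$ is correct, so the entry of $v$ is correct too.

If $e(u)$ is finite, it follows that $e(u)<e(v)$, and Lemma 1 gives $\mathrm{rk}(x)<\mathrm{rk}(y)$. If $e(u)=\infty$, then $e(v)=\infty$ and both ranks are $0$. In that case the test was the final one, with $i=m_n$, so $M$ accepts. ∎

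**Lemma 9.** *A word transducer for $\to$ is computable in polynomial time.*

*Proof.* The transducer guesses one of the $2n+1$ tests and then works in five phases.

1. It writes $h_0;h_1;$. It then reads $a_0,\dots,a_{i-2}$ while writing $a'_2,\dots,a'_i$ according to $F$.
2. Reading nothing, it writes the rest of $\langle a'\rangle$, then $\diamond$, then the reversed entries of $b'$ with indices above $j$.
3. It reads $a_{i-1};a_i;$ and writes $(b'_{j-1};b'_j;)^{\rm rev}$, performing the comparison in the test.
4. Writing nothing, it reads the rest of $\langle a\rangle$, then $\diamond$, then the reversed entries of $b$ with indices above $j$.
5. It reads $(b_0;\cdots;b_j;)^{\rm rev}$ and writes $(b'_0;\cdots;b'_{j-2};)^{\rm rev}$, using the inverse of the mirror image of phase 1.

Phase 3 is rational. For a left test it uses $I_r$, and for a right test it uses the inverse of the mirror image of $I_r$. In both cases the ruler is obtained by counting letters, so its orientation does not matter.

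The finite control remembers $r$ and tracks occurrences of entries from $E_{r-1}$ and $E_r$ on each tape. This suffices to check the conditions "closes" and "lies in". Finally, we restrict the input and the output to $S$. ∎

*Proof of Theorem 6.* The relation is transitive by Lemma 8 and has a transducer of polynomial size by Lemma 9.

Let both lists of $\iota$ be $(h_0,h_1,\varepsilon)$, and let both lists of a state $z$ be $(h_0,\dots,h_{m_n},\varepsilon)$. Then $\mathrm{rk}(\iota)<0=\mathrm{rk}(z)$. If $M$ accepts, then $\iota\to z\to z\to\cdots$. Otherwise every transition increases the rank. There are finitely many ranks, so no infinite path exists.

If $M$ accepts, $\mathrm{Reach}^\infty(\mathcal S,S)$ consists of the states of rank at most $0$. Suppose an automaton with fewer than $s_n$ states recognizes it. An accepting run on $z$ repeats a state inside the right-hand copy of $h_{m_n}$. Deleting the loop gives an accepted word whose only error is at $(\mathsf R,m_n)$. This word has positive rank, a contradiction.

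For Tower-hardness, take a one-tape machine deciding a language in time $\mathrm{tow}(p(|w|))$, where $p$ is elementary and $p(|w|)\geq |w|$. Map $w$ to $n=p(|w|)+1$ and to a bounded machine that simulates the decider on $w$, rejecting if it runs out of space. ∎

## 4 Applications

We now transfer these bounds to the setting of the metatheorems. Table 1 summarizes the results.

**LTL and its fragments.** Transitive relations satisfy **(C1)** for free, and they behave well under products.

**Theorem 10.** *There are classes $\mathcal C_{\rm t}$ and $\mathcal C_{\rm w}$ of rational tree and word presentations, respectively, that satisfy (C1), (C1') and (C2), such that:*

1. *Over $\mathcal C_{\rm t}$, recurrent reachability is $\Sigma^1_1$-complete. Model checking LTL, $\mathrm{LTL}_{\rm det}$ and $\mathrm{LTL}(\mathbf F_s,\mathbf G_s)$ is $\Pi^1_1$-complete.*
2. *Over $\mathcal C_{\rm w}$, all these problems are Tower-hard, although $A_{\mathcal C_{\rm w}}$ runs in elementary time.*

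*The lower bounds for model checking hold for the fixed formula $\neg a$.*

*Proof.* Close the presentations of Theorems 2 and 6 under products with finite systems. An iterated product amounts to a product with a single finite system. Each presentation can record how it was built, so membership in the classes is decidable in polynomial time, as [17] requires.

Transitivity gives $\to^{k+1}\,\subseteq\,\to^k$ for $k\ge1$. Hence $qx\to^+q'y$ holds in $\mathcal F\cdot\mathcal S$ iff $\mathcal F$ has a nonempty path from $q$ to $q'$ and $x\to^k y$, where $k$ is the length of the shortest such path. This $k$ is at most the number of states of $\mathcal F$.

On words, a transducer for $\to^k$ is obtained by composition, in time exponential in $k$. On combs, it is given by Lemma 4. The trees reached from $\iota$ in $k\ge2$ steps form the range of a local relation. This range is effectively regular: guess the wiring, and replace each link by a regular constraint on its output entry. So **(C1)** holds, and with it **(C1')**.

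The lower bounds are Theorems 2 and 6. For the upper bounds, the transition relations are recursively enumerable. The existence of an infinite path satisfying a Büchi condition is therefore a $\Sigma^1_1$ statement. ∎

**Automatic systems with rational reachability.** The metatheorem for recurrent reachability also fails if we keep the systems of [17] and relax only the transducer in **(C1)**.

**Corollary 11.** *Recurrent reachability is Tower-hard for word-automatic systems that are given together with a rational transducer for their transitive closure.*

*Proof.* Let $T$ be the transducer of Lemma 9, normalized so that each transition reads or writes exactly one letter. Add to $S$ all words $y\,q\,x$, where $q$ is a state of $T$. Define a relation $\Rightarrow$ that executes $T$ in place:

- $x\Rightarrow q\,x$, for $x\in S$ and $q$ initial;
- $y\,p\,\sigma x\Rightarrow y\,q\,x$, if $T$ moves from $p$ to $q$ reading $\sigma$;
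- $y\,p\,x\Rightarrow y\sigma\,q\,x$, if $T$ moves from $p$ to $q$ writing $\sigma$;
- $y\,q\Rightarrow y$, for $y\in S$ and $q$ final.

These are local rewritings, so $\Rightarrow$ is synchronized.

Let $P$ relate the ends of nonempty $\Rightarrow$-paths that have no intermediate state in $S$. Such a path applies one path of $T$ to a factor of the word, so $P$ is rational. Any other nonempty path splits at its first and last intermediate states in $S$. By transitivity, those two states are equal or related by $\to$. Hence

$$\Rightarrow^+\;=\;P\;\cup\;P\circ(\mathrm{Id}_S\,\cup\to)\circ P ,$$

and this relation has a transducer of polynomial size. Finally, some $\Rightarrow$-path from $\iota$ visits $S$ infinitely often iff $\iota$ starts an infinite $\to$-path. ∎

| Transducer for $\to^+$ | Recurrent reachability |
|---|---|
| synchronized, words | NL-complete [3] |
| synchronized, trees | P-complete [3, 16] |
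| rational, words, finite reachability sets | **in 3-EXP** |
| rational, words | **Tower-hard** |
| words, one counter with one reversal | **undecidable** |
| top-down, trees | **$\Sigma^1_1$-complete** |

**Table 1.** Recurrent reachability when a transducer for the transitive closure is part of the input. Entries in bold are proved in this paper.

## 5 What is left of the metatheorems?

The constructions above let one transition write arbitrarily long unchecked material. On words, some unboundedness of this kind is necessary. The next theorem extends the length-preserving case mentioned in [17]. It assumes no bound on the distance between the heads: on the relevant runs, such a bound follows from transitivity.

**Theorem 12.** *Let $R$ be a transitive rational relation on words such that $R(x)$ is finite for every $x$. Then $\mathrm{Fix}(R)=\{x:(x,x)\in R\}$ is regular, and an automaton for it is computable in triply exponential time.*

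*Proof.* Take a transducer for $R$ with $n$ states over an alphabet $\Sigma$. We may assume that every state lies on an accepting run, and that every transition reads or writes exactly one letter. Since images are finite, no cycle only writes. So a path that reads $\ell$ letters writes at most $n(\ell+1)$ letters. Put

$$C=2n^24^n,\qquad N=n\sum_{\ell\le C}|\Sigma|^\ell,\qquad B=(N+1)C.$$

The *lag* at a point of a run is the number of letters written minus the number read. We claim that in every accepting run on a pair $(x,x)$, the lag is at most $B$. Applying the claim to the mirror image of $R$ shows that the lag is also at least $-B$. As usual for bounded lag [11], an automaton with a buffer of $B$ letters then recognizes $\mathrm{Fix}(R)$.

Consider a point $P$ with lag $L>0$, and let $O$ be the last earlier point with lag $0$. Write $x=zw$, where $z$ has been both read and written at $O$. Describe later points by pairs $(c,d)$, counting the letters of $w$ read and written.

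Suppose two points between $O$ and $P$ have the same state and the same pending word $w[c,d)$. Cutting out the run between them leaves an accepting run on a pair of equal words, with a point of lag $L$. We may therefore assume that there is no such repetition. In particular, at most $N$ points between $O$ and $P$ have lag at most $C$.

Let $A(t)$ be the set of states reachable from an initial state on input $t$. Let $D(t)$ be the set of states from which a final state is reachable on input $t$. Define $\mu(c)$ as the greatest output length of a path with input $w[0,c)$ that leads from $A(z)$ to $D(w[c,|w|))$. For every point $(c,d)$ between $O$ and $P$ we have

$$d\le\mu(c)\qquad\text{and}\qquad \mu(d)\le\mu(c)+C. \tag{3}$$

The first inequality is witnessed by the run itself. For the second, shorten the run before $O$ by removing repetitions of the triple consisting of the state, $A$ of the input so far, and $A$ of the output so far. This leaves a path labelled $(p,p')$ with $|p|<n4^n$ and $A(p)=A(p')=A(z)$. Shorten the run after $(c,d)$ in the same way, using $D$. This leaves a path labelled $(t,t')$ with $|t|<n4^n$, $D(t)=D(w[c,|w|))$ and $D(t')=D(w[d,|w|))$. Thus

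$$\bigl(\,p\;w[0,c)\;t,\ \ p'\,w[0,d)\;t'\,\bigr)\in R .$$

The second word has an $R$-successor of length at least $\mu(d)$. By transitivity, so does the first. But any accepting run on the first word writes at most $n(|p|+1)+\mu(c)+n(|t|+1)\le\mu(c)+C$ letters. This proves (3).

Write $P=(c_1,c_0)$. As long as $c_j>0$, choose a point $(c_{j+1},c_j)$ between $O$ and $P$. Its lag is positive, so the sequence decreases and ends with some $c_k=0$. By (3),

$$c_0\le\mu(c_1)\le\mu(0)+(k-1)C\le kC .$$

On the other hand, $c_0$ is the sum of the lags at these $k$ points. The first lag is $L$, and all but at most $N$ of the others exceed $C$. Hence $L+(k-1-N)C\le kC$, that is, $L\le B$. ∎

If every state reaches finitely many states, then $\mathrm{Reach}^\infty(\mathcal S,X)$ is the preimage of $X\cap\mathrm{Fix}(\to^+)$ under $\to^+$. Finiteness is preserved by the product with a Büchi automaton. For rational word presentations of such systems, **(C1)** therefore gives effectively regular recurrent reachability sets. Together with **(C2)**, it gives an automaton for the set of states satisfying any LTL formula. The overhead is elementary in both cases.

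Two cases remain open. We do not know whether recurrent reachability is decidable under **(C1)** for arbitrary word transducers, or for top-down tree transducers that never copy. By Theorem 6, neither case has an elementary algorithm.
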